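\documentclass[a4paper]{amsart}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newenvironment{psmallmatrix}
  {\left(\begin{smallmatrix}}
  {\end{smallmatrix}\right)}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{exa}[lma]{Example}

\title{Products of two commutators via Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S50. Secondary 15A23, 16K40.}

\begin{document}

\begin{abstract}
Let $D$ be a division ring and let $n\ge 2$.
Bre\v sar, Gardella and Thiel proved that $M_n(D)$ consists of products of two additive commutators, provided that the center of $D$ is infinite.
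We give a short, self-contained proof, based on Gaussian elimination and one block factorization.
The center plays no role in it, and the theorem extends to all division rings.
The same tools yield their theorem on products of three commutators over rings of Bass stable rank one, for every $n\ge 2$ and without a ground field.
\end{abstract}

\maketitle

\section{Introduction}

In this note, a commutator is an element of the form $[x,y]=xy-yx$.
Botha \cite[Theorem~4.1]{Bot97} showed that every square matrix of size at least two over a field factors into two commutators, extending a result of Wu \cite{Wu89} in characteristic zero.
Bre\v sar, Gardella and Thiel \cite{BGT25} took up the problem for other coefficient rings.
Their main theorem, \cite[Theorem~4.4]{BGT25}, gives the same conclusion over every division ring with infinite center, and \cite[Question~4.6]{BGT25} asks whether the condition on the center is needed.

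The proof in \cite{BGT25} relies on Botha's theorem for fields.
For noncommutative division rings, it runs an induction on the size in which two invertibility conditions are carried along.
The base case takes two computations with four cases each, and central matrices need a separate construction.
The inductive step uses a similarity result of Amitsur and Rowen \cite{AR94} and results of Cohn \cite{Coh73} on spectra over skew fields.
Lee and Son \cite[Section~3]{LS26} adapted this argument to $n$-by-$n$ matrices over division rings whose center is finite with more than $n$ elements, and recorded the general case as open in \cite[Question~16]{LS26}.
Bre\v sar, Jang and Robert \cite[Section~2]{BJR25} found a short proof for noncommutative division rings of finite dimension over the center.
It rests on a deeper result, \cite[Theorem~2.4]{AR94}, about elements of reduced trace zero.

\medskip

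We now describe our results.
Section~\ref{sec:Comm} supplies two families of commutators over an arbitrary unital ring.
In Section~\ref{sec:Div}, we combine them with Gaussian elimination to prove the following statement, which contains \cite[Theorem~4.4]{BGT25};
see Theorem~\ref{thm:Two}.

\begin{thmIntro}
\label{thmA}
If $D$ is a division ring with more than two elements and $n\ge 2$, then each $a\in M_n(D)$ is a product of two commutators.
\end{thmIntro}

The idea is to apply elimination to the upper right $(n-1)$-by-$(n-1)$ corner of~$a$.
Up to similarity, this writes $a$ as a triangular matrix times a cyclically shifted triangular matrix.
The second factor is always a commutator, and the first has a spare diagonal entry with which its trace can be made zero.
The proof quotes no results, and it treats all sizes, as well as fields and noncommutative division rings, in the same way.
The one division ring left out is covered by Botha's theorem, so the questions of \cite{BGT25} and \cite{LS26} mentioned above have positive answers (Corollary~\ref{cor:All}).

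Section~\ref{sec:SR}, which is not needed for Theorem~\ref{thmA}, applies the same tools to rings of Bass stable rank one;
see Theorem~\ref{thm:Three}.

\begin{thmIntro}
Let $R$ be a unital ring of Bass stable rank one, let $n\ge 2$, and let $a\in M_n(R)$.
If $a$ is invertible, or if $R$ is right K-Hermite, then $a$ is a product of three commutators.
\end{thmIntro}

For $n\ge 3$ and algebras over an infinite field, this is \cite[Theorem~B]{BGT25}.
The removal of these two restrictions answers \cite[Question~3.10]{BGT25}.

\section{Matrices that are commutators}
\label{sec:Comm}

In this section, we prove the only criterion for being a commutator that we will use.
We write $e_{ij}$ for the matrix units and $\tr(t)$ for the sum of the diagonal entries of $t$.
A triangular matrix is \emph{unitriangular} if its diagonal entries equal~$1$.
Being a product of a given number of commutators is invariant under similarity.

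Part~(1) below is known \cite[Theorem~4]{KP14}, and the telescoping sum that proves it follows Mesyan \cite[proof of Theorem~15]{Mes06}.
The bordering formula for part~(2) is familiar from the inductive proof that trace zero complex matrices are commutators, and it also occurs in the proof of \cite[Theorem~4.4]{BGT25}.
There, the infinite center serves to find a scalar outside the spectrum of a matrix.
Here the matrix in question is nilpotent, so the scalar $1$ will do.

\begin{lma}
\label{lma:Comm}
Let $R$ be a unital ring, let $k\ge 1$, and let $t\in M_k(R)$ be upper or lower triangular with $\tr(t)=0$.
Then:
\begin{enumerate}
\item
$t$ is a commutator in $M_k(R)$.
\item
$\begin{psmallmatrix} t & v \\ w & 0 \end{psmallmatrix}$ is a commutator in $M_{k+1}(R)$, for every column $v$ and row $w$.
\end{enumerate}
\end{lma}
\begin{proof}
After reversing the order of the first $k$ coordinates if necessary, $t$ is upper triangular.
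Let $s=\sum_{j<k}e_{j,j+1}$ be the nilpotent shift, let $r$ be its transpose, and set
\[
y=t+rts+r^2ts^2+\dots+r^{k-1}ts^{k-1}.
\]
The map $z\mapsto rzs$ moves each entry one step down its diagonal.
Hence $y$ is upper triangular with $y_{kk}=\tr(t)=0$, so its last row vanishes.
Since $sr=1-e_{kk}$, we get $sry=y$, and therefore
\[
[s,ry]=y-rys=t.
\]
This proves~(1).
As $s$ is nilpotent, $1-s$ is invertible, and~(2) follows from
\[
\left[
\begin{pmatrix} s & 0 \\ 0 & 1 \end{pmatrix},
\begin{pmatrix} ry & (s-1)^{-1}v \\ w(1-s)^{-1} & 0 \end{pmatrix}
\right]
=\begin{pmatrix} t & v \\ w & 0 \end{pmatrix}.
\qedhere
\]
\end{proof}

\section{Two commutators over division rings}
\label{sec:Div}

In this section, we prove Theorem~\ref{thmA}.
The next lemma is Gaussian elimination, with a zero pivot repaired by adding a column instead of exchanging columns.
It is a special case of known factorizations, \cite[Theorem~1]{VW90} and \cite[Theorem~2.2]{CC04}, and we include the proof.

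\begin{lma}
\label{lma:Gauss}
Let $D$ be a division ring and let $m\in M_k(D)$.
Then $m=\ell ug$ with $\ell$ lower triangular, $u$ upper unitriangular, and $g$ lower unitriangular.
\end{lma}
\begin{proof}
The case $k=1$ is trivial, so let $k\ge 2$.
If $m_{11}=0\ne m_{1j}$ for some $j$, set $h=1+e_{j1}$, and otherwise set $h=1$.
The first row of $mh$ is zero or starts with a nonzero entry.
We can thus write
\begin{equation}
\label{eq:Pivot}
mh=\begin{pmatrix} \mu & \mu z \\ v & vz+m' \end{pmatrix}
\end{equation}
with $\mu\in D$ and $m'\in M_{k-1}(D)$.
By induction, $m'=\ell'u'g'$, and then
\[
mh=
\begin{pmatrix} \mu & 0 \\ v & \ell' \end{pmatrix}
\begin{pmatrix} 1 & z(g')^{-1} \\ 0 & u' \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ 0 & g' \end{pmatrix}.
\]
Now absorb the lower unitriangular matrix $h^{-1}$ into the last factor.
\end{proof}

Two devices in the next proof, rescaling triangular factors and adjusting a free corner entry, were used for singular matrices in \cite[Proposition~4.7]{BGT25}.
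Related uses of a cyclic shift occur in \cite[Proposition~3.1]{BGT25} and in the companion matrix factorizations of \cite{VW90}.
We denote the cyclic permutation matrix of size $n$ by
\[
p=e_{21}+e_{32}+\dots+e_{n,n-1}+e_{1n}.
\]

\begin{thm}
\label{thm:Two}
If $D$ is a division ring with more than two elements and $n\ge 2$, then each $a\in M_n(D)$ is a product of two commutators.
\end{thm}
\begin{proof}
If $a$ is diagonal, then $a=(ap)p^{-1}$, and Lemma~\ref{lma:Comm}(2) applies to both factors.
Assume that $a$ is not diagonal, and choose a new basis of the right vector space $D^n$ as follows.
If $a$ is singular, start the basis with a vector in its kernel.
If $a$ is invertible, take a standard basis vector $\xi$ with $a\xi\notin\xi D$, and use a basis that starts with $\xi$ and ends with $a\xi$.
We may thus assume that
\[
a=\begin{pmatrix} 0 & m \\ \alpha & w \end{pmatrix},
\qquad m\in M_{n-1}(D),
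\]
where $\alpha=0$ if $a$ is singular and $\alpha=1$ otherwise.
Write $m=\ell ug$ as in Lemma~\ref{lma:Gauss}.

We want $\beta\in D$ with $-\tr(\ell)\beta=\alpha$.
If $a$ is singular, take $\beta=0$.
If $a$ is invertible, it suffices to arrange that $\tr(\ell)\ne 0$.
In this case the first row of $m$ is nonzero, so $\ell_{11}\ne 0$.
Should $\tr(\ell)$ vanish, replace $\ell$ and $u$ by $\ell d$ and $d^{-1}u$, where $d=\diag(\lambda,1,\dots,1)$ and $\lambda\ne 0,1$.
The new trace is $\ell_{11}(\lambda-1)\ne 0$, and $u$ remains invertible and upper triangular.

Block multiplication now gives
\[
a=
\underbrace{\begin{pmatrix} \ell & 0 \\ w(ug)^{-1} & -\tr(\ell) \end{pmatrix}}_{b}
\underbrace{\begin{pmatrix} 0 & u \\ \beta & 0 \end{pmatrix}}_{c}
\underbrace{\begin{pmatrix} 1 & 0 \\ 0 & g \end{pmatrix}}_{h},
\]
so $a$ is similar to $(hb)c$.
The matrix $hb$ is lower triangular with the same diagonal as~$b$.
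It therefore has trace zero and is a commutator by Lemma~\ref{lma:Comm}(1).
The matrix $c$ is strictly upper triangular apart from its $(n,1)$-entry, so it is a commutator by Lemma~\ref{lma:Comm}(2).
\end{proof}

Botha's theorem \cite[Theorem~4.1]{Bot97}, which gives the same conclusion over every field, accounts for the field with two elements.
Hence:

\begin{cor}
\label{cor:All}
Over any division ring, every square matrix of size at least two is a product of two commutators.
\end{cor}

\section{Three commutators over rings with Bass stable rank one}
\label{sec:SR}

In this section, we extend Lemma~\ref{lma:Gauss} to a larger class of rings and deduce a factorization into three commutators;
see Theorem~\ref{thm:Three}.

A unital ring $R$ has \emph{Bass stable rank one} if $xR+yR=R$ implies that $x+yz$ is invertible for some $z\in R$.
This agrees with the definition in \cite{BGT25}, because that condition is left-right symmetric and forces one-sided inverses to be two-sided;
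see \cite{Vas84}.
The ring is \emph{right K-Hermite} if each row of length two can be brought to the form $(\nu,0)$ by right multiplication with an invertible matrix.
Clearing one entry at a time, each row of any length can then be brought to the form $(\nu,0,\dots,0)$.

The following lemma is due to Vaserstein and Wheland \cite[Theorem~1]{VW90} in the first case, and to Chen and Chen \cite[Theorem~2.2]{CC04} in the second.

\begin{lma}
\label{lma:GaussSR}
Let $R$ be a unital ring of Bass stable rank one and let $m\in M_k(R)$.
If $m$ is invertible, or if $R$ is right K-Hermite, then $m$ factors as in Lemma~\ref{lma:Gauss}.
\end{lma}
\begin{proof}
Let $k\ge 2$.
In both cases, the first row of $m$ is $\nu r$, where $\nu\in R$ and $r=(r_1,r')$ is the first row of an invertible matrix.
If $m$ is invertible, we take $\nu=1$.
There are $x\in R$ and a column $y$ with $r_1x+r'y=1$, so $\varepsilon=r_1+r'yq$ is invertible for some $q\in R$.
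For $h=\begin{psmallmatrix} 1 & 0 \\ yq & 1_{k-1} \end{psmallmatrix}$, we obtain \eqref{eq:Pivot} with $\mu=\nu\varepsilon$ and $z=\varepsilon^{-1}r'$.
If $m$ is invertible, then so are $\mu$ and its Schur complement $m'$.
The induction in Lemma~\ref{lma:Gauss} now goes through unchanged.
\end{proof}

\begin{prp}
\label{prp:LU}
Let $R$ be any unital ring and let $n\ge 2$.
If $\ell\in M_n(R)$ is lower triangular and $u\in M_n(R)$ is upper unitriangular, then $\ell u$ is a product of three commutators.
\end{prp}
\begin{proof}
Obtain $\ell_0$ from $\ell$ by changing the $(n,1)$-entry to $0$ and the $(n,n)$-entry to~$1$.
Obtain $u_0$ from $u$ by changing the $(1,n)$-entry to $0$.
Set $d=\diag(1,\dots,1,\ell_{nn})$ and
\[
b=\ell_0p,\qquad
t=1+\ell_{n1}e_{n-1,n},\qquad
c=p^{-1}du_0,\qquad
f=1+u_{1n}e_{1n}.
\]
Then $\ell=\ell_0(1+\ell_{n1}e_{n1})d=\ell_0ptp^{-1}d$ and $u=u_0f$, so $\ell u=btcf$.
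Both $b$ and $c$ have $(n,n)$-entry zero.
Their upper left corners of size $n-1$ are strictly lower and strictly upper triangular, respectively.

For even $n$, let $x=\diag(1,-1,\dots,1,-1)$ and $y=1$.
For odd $n$, let
\[
x=\begin{pmatrix} 1 & 0 \\ 1 & -1 \end{pmatrix}\oplus\diag(-1,1,\dots,-1),
\qquad y=1+e_{12},
\]
where the $n-2$ signs in the second summand alternate.
We have
\[
\ell u=(bx^{-1})\cdot(xtyf)\cdot\big(f^{-1}(y^{-1}c)f\big).
\]
The matrices $x$ and $y$ are block diagonal with blocks of sizes $n-1$ and $1$, with $x$ lower and $y$ upper triangular.
Thus $bx^{-1}$ and $y^{-1}c$ retain the shapes of $b$ and $c$ just described, and the two outer factors are commutators by Lemma~\ref{lma:Comm}(2).

The middle factor agrees with $xy$ except in the last column above the diagonal.
For even $n$, it is upper triangular with trace zero, and Lemma~\ref{lma:Comm}(1) applies.
For odd $n$, its $(2,2)$-entry is zero, and deleting its second row and column leaves an upper triangular matrix with diagonal $1,-1,\dots,1,-1$.
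After moving the second coordinate to the end, Lemma~\ref{lma:Comm}(2) applies.
\end{proof}

\begin{thm}
\label{thm:Three}
Let $R$ be a unital ring of Bass stable rank one, let $n\ge 2$, and let $a\in M_n(R)$.
If $a$ is invertible, or if $R$ is right K-Hermite, then $a$ is a product of three commutators.
\end{thm}
\begin{proof}
By Lemma~\ref{lma:GaussSR}, we have $a=\ell ug$.
This is similar to $(g\ell)u$, which is covered by Proposition~\ref{prp:LU}.
\end{proof}

The ring from \cite[Theorem~2.2]{BGT25} shows that two commutators do not always suffice in Theorem~\ref{thm:Three}.

\begin{exa}
Let $F$ be a field and let $R=F\oplus V$, where $V$ is a four-dimensional ideal with $V^2=0$.
This ring is commutative and local, hence of Bass stable rank one.
Let the entries of $v\in M_2(V)$ form a basis of $V$, so that $1+v\in\GL_2(R)$.
Suppose that $1+v=bc$ for commutators $b$ and $c$.
Both have trace zero, so $b^2$ is scalar by the Cayley--Hamilton theorem, and
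\[
\tr(bv)=\tr(b^2c)-\tr(b)=0.
\]
Since the entries of $v$ are linearly independent over $F$, this forces $b\in M_2(V)$, which contradicts $bc=1+v$.
\end{exa}

\end{document}
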